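# A short proof of global existence and sharp decay for the compressible Navier–Stokes–Cattaneo system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tang and Zhang proved global existence and optimal decay rates for small $H^s$ solutions of the compressible Navier–Stokes equations with Cattaneo's law in $\mathbb R^3$. Their result includes a faster rate for the heat flux, up to the highest derivative. We give a short proof of their theorems. It uses one top-order energy estimate, and needs no Green matrix, no eigenvalue expansions and no induction on the order of differentiation. It also shows that the rates are attained exactly when the excess mass, momentum and energy do not all vanish.

## 1. Introduction

Consider, in $\mathbb R^3$, the system

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+R\nabla(\rho\theta)=\mu\Delta u+(\mu+\mu')\nabla\operatorname{div}u,\\
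&c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\operatorname{div}u+\operatorname{div}q=2\mu|\mathbb Du|^2+\mu'(\operatorname{div}u)^2,\\
&\tau q_t+q+\kappa\nabla\theta=0 .
\end{aligned}\tag{1}
$$

Here $\mathbb Du=\frac12(\nabla u+\nabla u^\top)$ and $c_v=R/(\gamma-1)$. The constants satisfy $R,\kappa,\tau,\mu>0$, $\gamma>1$ and $2\mu+3\mu'\ge0$. Fix $\rho_*,\theta_*>0$. We write $\|\cdot\|$ for the $L^2$ norm.

**Theorem.** *Let $s\ge3$ be an integer. There is $\delta_*>0$, depending only on $s$ and the constants above, such that the following holds whenever*
$$\delta:=\|(\rho_0-\rho_*,u_0,\theta_0-\theta_*,q_0)\|_{H^s}\le\delta_* .$$

**(a)** *System (1) has a unique global classical solution with these data, and*
$$\|(\rho-\rho_*,u,\theta-\theta_*,q)(t)\|_{H^s}^2+\int_0^t\Big(\|\nabla(\rho,\theta)\|_{H^{s-1}}^2+\|\nabla u\|_{H^s}^2+\|q\|_{H^s}^2\Big)dt'\le C\delta^2 .$$

*For the remaining parts, assume also that the initial perturbation is in $L^1$, with norm of any size. Put*
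$$\mathsf M=\int(\rho_0-\rho_*),\qquad \mathsf P=\int\rho_0u_0,\qquad \mathsf E=\int\Big(c_v\rho_0\theta_0+\tfrac12\rho_0|u_0|^2-c_v\rho_*\theta_*\Big).$$

**(b)** *For $0\le k\le s$ and $t\ge0$,*
$$\|\nabla^k(\rho-\rho_*,u,\theta-\theta_*)(t)\|\le C(1+t)^{-\frac34-\frac k2},\qquad \|\nabla^kq(t)\|\le C(1+t)^{-\frac54-\frac k2}.$$

**(c)** *If $(\mathsf M,\mathsf P,\mathsf E)\ne0$, there is $c_*>0$ such that, for $0\le k\le s$ and all large $t$,*
$$\min\big\{\|\nabla^k(\rho-\rho_*)(t)\|,\ \|\nabla^k(\theta-\theta_*)(t)\|\big\}\ge c_*(1+t)^{-\frac34-\frac k2},\qquad\|\nabla^kq(t)\|\ge c_*(1+t)^{-\frac54-\frac k2}.$$
*If $(\mathsf P,\mathsf E)\ne0$, then also $\|\nabla^ku(t)\|\ge c_*(1+t)^{-\frac34-\frac k2}$.*

**(d)** *If $(\mathsf M,\mathsf P,\mathsf E)=0$, the norms in (b) are $o(t^{-\frac34-\frac k2})$ and $o(t^{-\frac54-\frac k2})$, respectively.*

### Previous results

Hu and Racke [7] proved global existence for small data under an upper bound on $\tau$. Under restrictions on $\tau$, Wu, Zhou and Li [18] obtained decay rates, and Liu and Wu [10] obtained pointwise estimates. Tang, Zhang and Zou [15] obtained decay for every $\tau$ by an energy method. These works give neither the rate in (b) for $\nabla^sq$ nor lower bounds.

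The best previous result is due to Li, Tang and Zhang [9]. Their Theorem 1.1 is (a) and (b). Their Theorem 1.2 gives the matching lower bounds for $q$ and for the triple $(\rho-\rho_*,u,\theta-\theta_*)$. It assumes that, near $\xi=0$, the Fourier transform of $(\rho_0-\rho_*)/\rho_*$ has modulus at least $\mu_0>0$, and those of $u_0$ and $\theta_0-\theta_*$ vanish. To my knowledge, theirs is the only earlier proof of the full statement.

Their hypothesis forces $|\mathsf M|\gtrsim\mu_0$, so (c) contains their Theorem 1.2. It also gives $\mathsf E=c_v\theta_*\mathsf M+O(\delta^2)$. Hence (c) bounds $u$ separately as soon as $\delta^2\ll\mu_0$, a smallness that their proof uses as well.

Related results cover the Cattaneo–Christov model with small relaxation time [2], and two-sided decay for the compressible Navier–Stokes equations [1] and for hyperbolic balance laws [14]. They do not cover (1).

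### What is new

The main contribution is the proof.

| Step | In [9] | Here |
|---|---|---|
| Linear theory | The explicit $8\times8$ Green matrix, and the roots of a quartic in three frequency ranges | One quadratic form (Lemma 1) |
| Energy estimates | An entropy estimate, five further lemmas, and two more rounds at high frequencies | One top-order estimate (Lemma 2), used twice |
| Upper bounds | Induction on $k$, then a separate argument for $\nabla^sq$ | One inequality for $X=\Vert\nabla^{s+1}U^{\rm low}\Vert+\Vert\nabla^sU^{\rm high}\Vert$, where $U$ is the perturbation |
| Lower bounds | Green matrix asymptotics and interpolation with a negative Sobolev norm | Comparison with the inviscid acoustic system on a ball of radius $\varepsilon/\sqrt t$ |

The criterion (c)–(d) is also stronger than the result of [9]. It is necessary and sufficient, and $\delta_*$ does not depend on the size of $(\mathsf M,\mathsf P,\mathsf E)$.

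Several ideas are borrowed.

- Lemma 1 is an explicit compensating function in the sense of Umeda, Kawashima and Shizuta [17].
- Deducing decay from a low-frequency bound goes back to Nash [12] and Schonbek [13]; see [5, 19] for compressible flows. Schonbek also used shrinking balls for lower bounds.
- The use of high-frequency damping at top order appears in [4, 9].
- The scaling, the cubic correction in Lemma 2 and the Cauchy–Schwarz step in §5.1 are taken from [9].
- The role of the conserved quantities is familiar from diffusion waves [6], and the damped combination $q+\kappa\nabla\theta$ is used in [2].

## 2. Setting and standard tools

We use the unitary Fourier transform. The tensor $\nabla^kf$ consists of all ordered $k$-th derivatives, so that $\|\nabla^kf\|=\||\xi|^k\hat f\|$. We write $f=f^\ell+f^h$, where $\widehat{f^\ell}=\mathbf 1_{|\xi|<1}\hat f$. The letter $c_0$ denotes a small positive constant that may change from line to line.

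Put
$$c=\sqrt{R\theta_*},\quad\beta=\sqrt{\gamma-1},\quad\sigma=\beta c,\quad b=\beta\sqrt{\frac{\kappa}{\tau\rho_*R}},\quad\nu=\frac\mu{\rho_*},\quad\eta=\frac{\mu'}{\rho_*},$$
$$n=\frac{\rho-\rho_*}{\rho_*},\qquad w=\frac uc,\qquad\phi=\frac{\theta-\theta_*}{\beta\theta_*},\qquad\psi=\sqrt{\frac{\tau}{\kappa\rho_*R}}\,\frac q{\theta_*}.$$
Let $S=2\nu\mathbb Dw+\eta(\operatorname{div}w)I$ and $g=n/(1+n)$. Then (1) becomes

$$
\begin{aligned}
n_t+c\operatorname{div}w&=-c\,w\cdot\nabla n+R_1,\\
w_t+\nabla(cn+\sigma\phi)-\operatorname{div}S&=-c\,w\cdot\nabla w+\frac{cn-\sigma\phi}{1+n}\nabla n-g\operatorname{div}S,\\
\phi_t+\sigma\operatorname{div}w+b\operatorname{div}\psi&=-c\,w\cdot\nabla\phi+b\,g\operatorname{div}\psi+R_3,\\
\psi_t+\psi/\tau+b\nabla\phi&=0,
\end{aligned}\tag{2}
$$

where
$$R_1=-cn\operatorname{div}w,\qquad R_3=-\sigma\beta\phi\operatorname{div}w+\beta(1-g)\,S:\nabla w .$$
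Let $U=(n,w,\phi,\psi)$, and let $N=(N_1,N_2,N_3,0)$ be the right side of (2). In Fourier variables, (2) reads
$$\hat U_t+B(\xi)\hat U=\hat N .$$
Throughout, we set
$$Y=(U,\nabla w),\qquad a(t)=\|U(t)\|_{W^{1,\infty}}\lesssim\|U(t)\|_{H^s}.$$

We quote three classical facts.

**Local existence** (Kawashima [8, Theorem 2.9]; see also [7]). There are $\delta_1,T_1>0$ such that, if $\|U_0\|_{H^s}\le\delta_1$, then (2) has a unique solution with $U\in C([0,T_1];H^s)$ and $w\in L^2(0,T_1;H^{s+1})$. It satisfies $(n,\phi,\psi)\in C^1([0,T_1];H^{s-1})$ and $w\in C^1([0,T_1];H^{s-2})$, which is the meaning of "classical" here and in [9].

Kawashima's theorem applies because (1), with its last equation divided by $\kappa$, is symmetric hyperbolic in $(\rho,\theta,q)$ and strongly parabolic in $u$. The proof in [9] starts from the same result.

**Moser's inequalities** ([11, §2.1], [16, Ch. 13, §3]). Let $|\alpha|+|\alpha'|=k$, and let $G$ be smooth near $0$ with $G(0)=0$. Then
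$$\|\partial^\alpha f\,\partial^{\alpha'}h\|\lesssim\|f\|_{L^\infty}\|\nabla^kh\|+\|h\|_{L^\infty}\|\nabla^kf\|,\qquad\|\nabla^kG(f)\|\lesssim\|\nabla^kf\|,\tag{3}$$
the latter for $\|f\|_{L^\infty}$ small.

**Friedrichs' lemma** [3]. For a standard mollifier $J_\epsilon$, we have $\|[J_\epsilon,f]\partial_jh\|\lesssim\|\nabla f\|_{L^\infty}\|h\|$, uniformly in $\epsilon$.

Until global existence is proved, we work on a time interval on which $\|U\|_{H^s}\le\delta_2$, where $\delta_2\le\delta_1$ is a small fixed constant.

Every term of $N$ has the form $G(Y)\,\partial_jY_i$ with $G(0)=0$. So the Cauchy–Schwarz inequality, Leibniz' rule and (3) give
$$\|N\|_{L^1}\lesssim\|Y\|\,\|\nabla Y\|,\qquad\|\nabla^{k-1}N\|\lesssim a\,\|\nabla^kY\|\quad(1\le k\le s).\tag{4}$$

## 3. Two lemmas

**Lemma 1.** *There is a Hermitian matrix $Q(\xi)$ with $|Q(\xi)-I|\le\frac{|\xi|}{1+|\xi|^2}\le\frac12$ such that, for all $V=(n,w,\phi,\psi)\in\mathbb C^8$,*
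$$2\operatorname{Re}\langle QBV,V\rangle\ge c_0\big(\min\{1,|\xi|^2\}|V|^2+|\xi|^2|w|^2+|\psi|^2\big).\tag{5}$$
*Consequently, for $t\ge0$,*
$$|e^{-tB(\xi)}|\lesssim e^{-c_0\min\{1,|\xi|^2\}t}.\tag{6}$$

*Proof.* Let $V'=-BV$. The first-order part of the linear system is symmetric, and $\nu+\eta>0$. Hence
$$(|V|^2)'\le-2\nu|\xi|^2|w|^2-\tfrac2\tau|\psi|^2 .$$
Put $p=cn+\sigma\phi$ and $F(V)=\operatorname{Re}\langle i\xi p,w\rangle+\operatorname{Re}\langle i\xi\phi,\psi\rangle$. The equations give
$$w'=-i\xi p+O(|\xi|^2|w|),\qquad\psi'=-ib\xi\phi-\psi/\tau,\qquad|p'|+|\phi'|\lesssim|\xi|(|w|+|\psi|).$$
By Young's inequality,
$$
\begin{aligned}
F'&\le-|\xi|^2(|p|^2+b|\phi|^2)+C\big(|\xi|^3|p||w|+|\xi||\phi||\psi|+|\xi|^2(|w|+|\psi|)^2\big)\\
&\le-\tfrac12|\xi|^2(|p|^2+b|\phi|^2)+C(1+|\xi|^2)\big(|\xi|^2|w|^2+|\psi|^2\big).
\end{aligned}
$$
Define $Q$ by
$$\langle QV,V\rangle=|V|^2+\frac{\varepsilon_0F(V)}{1+|\xi|^2},$$
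with $\varepsilon_0>0$ small. The bound on $Q-I$ holds because $|F|\lesssim|\xi||V|^2$. Adding the two differential inequalities, and using $|n|\lesssim|p|+|\phi|$, gives (5). Gronwall's inequality then gives (6). ∎

**Lemma 2.** *The function*
$$H(t)=\int_{|\xi|\ge1}|\xi|^{2s}\langle Q\hat U,\hat U\rangle\,d\xi-\int g\,|\nabla^s\psi|^2\,dx$$
*satisfies, in the sense of distributions in $t$,*
$$H'+c_0\|\nabla^sY^h\|^2\le C\,a\,\|\nabla^sU\|^2.\tag{7}$$

*Proof.* We first compute as if $U$ were smooth. We claim that
$$2\int\nabla^sN\cdot\nabla^sU\,dx=\frac d{dt}\int g|\nabla^s\psi|^2dx+O\big(a\|\nabla^sY\|^2\big).\tag{8}$$
Let $|\alpha|=s$ and write $f_\alpha=\partial^\alpha f$. The following contributions are all $O(a\|\nabla^sY\|^2)$.

- *The term $N_2$.* After one integration by parts, its contribution is at most $\|\nabla^{s-1}N\|\,\|\nabla^{s+1}w\|$, and (4) applies.
- *The terms $R_1,R_3$.* They are sums of products $G(Y)Y_i$ with $G(0)=0$. So $\|\nabla^s(R_1,R_3)\|\lesssim a\|\nabla^sY\|$ by (3).
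- *The commutators $[\partial^\alpha,w]\cdot\nabla n$, $[\partial^\alpha,w]\cdot\nabla\phi$ and $[\partial^\alpha,g]\operatorname{div}\psi$.* Apply (3), with $k=s-1$, to $\nabla(w,g)$ and $\nabla U$. This bounds their norms by $Ca\|\nabla^sU\|$.
- *The transport terms.* We have $\int(w\cdot\nabla n_\alpha)n_\alpha=-\frac12\int(\operatorname{div}w)\,n_\alpha^2$, and likewise for $\phi_\alpha$.

One term remains. Integrate it by parts and use $-b\nabla\phi_\alpha=\partial_t\psi_\alpha+\psi_\alpha/\tau$. Since $|g|+|\nabla g|+|g_t|\lesssim a$,
$$
\begin{aligned}
b\int g\,\phi_\alpha\operatorname{div}\psi_\alpha&=\int g\,\psi_\alpha\cdot\big(\partial_t\psi_\alpha+\psi_\alpha/\tau\big)-b\int\phi_\alpha\nabla g\cdot\psi_\alpha\\
&=\frac12\frac d{dt}\int g|\psi_\alpha|^2+O\big(a\|\nabla^sU\|^2\big).
\end{aligned}
$$
This proves (8).

Now differentiate the first integral in $H$. By (5), the linear terms contribute at most $-c_0\|\nabla^sY^h\|^2$. The nonlinear terms contribute
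$$2\operatorname{Re}\int|\xi|^{2s}\langle\mathbf 1_{|\xi|\ge1}Q\hat N,\hat U\rangle\,d\xi .$$
For every $\xi\neq0$ we have $|\mathbf 1_{|\xi|\ge1}Q-I|\le|\xi|^{-1}$. So this integral differs from the left side of (8) by at most $2\|\nabla^{s-1}N\|\,\|\nabla^sU\|$, which is $O(a\|\nabla^sY\|^2)$ by (4). Therefore
$$H'+c_0\|\nabla^sY^h\|^2\le Ca\|\nabla^sY\|^2.\tag{9}$$

For an $H^s$ solution, do the same computation with $J_\epsilon\partial^\alpha$ in place of $\partial^\alpha$. The mollifier commutes with $B$ and $Q$. The only new terms are $[J_\epsilon,w]\cdot\nabla n_\alpha$, $[J_\epsilon,w]\cdot\nabla\phi_\alpha$ and $[J_\epsilon,g]\operatorname{div}\psi_\alpha$. By Friedrichs' lemma their norms are $O(a\|\nabla^sU\|)$. Since $\nabla^sY\in L^2_tL^2_x$, letting $\epsilon\to0$ gives (9).

Finally, $\|\nabla^sY\|^2\le\|\nabla^sY^h\|^2+2\|\nabla^sU\|^2$ and $a$ is small, so (9) implies (7). ∎

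## 4. Global existence: proof of (a)

Put
$$E=\int_{|\xi|<1}\langle Q\hat U,\hat U\rangle\,d\xi+H,\qquad D=\|\nabla Y\|_{H^{s-1}}^2+\|\psi\|^2 .$$
Since $g$ is small, $E$ is comparable to $\|U\|_{H^s}^2$. Also, $D$ is comparable to the integrand in (a).

The function $|\xi|^{-1}$ is square integrable on the unit ball of $\mathbb R^3$, so $\int_{|\xi|<1}|\hat U|\,d\xi\lesssim\|\nabla U\|$. By (5) and (4),
$$\frac d{dt}\int_{|\xi|<1}\langle Q\hat U,\hat U\rangle\,d\xi+c_0\big(\|\nabla U^\ell\|^2+\|\psi^\ell\|^2\big)\le C\|N\|_{L^1}\|\nabla U\|\le CE^{1/2}D .$$
Adding (7) gives $E'+c_0D\le CE^{1/2}D$. For $\delta_2$ small we conclude that
$$E'+c_0D\le0,\qquad\text{and hence}\qquad\|U(t)\|_{H^s}^2+\int_0^tD\,dt'\le C\delta^2.\tag{10}$$
Choose $\delta_*$ so that $C\delta_*^2\le\delta_2^2/4$. Then $\|U(t)\|_{H^s}$ never reaches $\delta_2$. The local solution therefore extends uniquely to all times and satisfies (10). ∎

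## 5. Upper bounds: proof of (b)

### 5.1. The Fourier transform stays bounded

Fix $T>0$ and let $A=1+\sup_{t\le T}\|\hat U(t)\|_{L^\infty}$. By Duhamel's formula, (6) and (4),
$$A\le1+C\|U_0\|_{L^1}+C\int_0^TE^{1/2}D^{1/2}\,dt<\infty.\tag{11}$$
We may assume $E\le1$. Splitting frequencies at $|\xi|=r\in(0,1]$ gives, on $[0,T]$,
$$E\le C_1\big(A^2r^3+r^{-2}D\big)$$
with $C_1\ge1$. The choice $r^3=E/(2C_1A^2)$ yields $D\gtrsim A^{-4/3}E^{5/3}$. So (10) gives $E'\le-c_0A^{-4/3}E^{5/3}$, whence $E(t)\lesssim A^2(1+t)^{-3/2}$.

Now apply the Cauchy–Schwarz inequality in (11), and use $\int_0^TD\,dt\lesssim\delta^2$:
$$A\le1+C\|U_0\|_{L^1}+C\delta A .$$
Here $C$ does not depend on $T$ or on the data. For $\delta_*$ small we absorb the last term and obtain
$$|\hat U(t,\xi)|\lesssim1,\qquad\|N(t)\|_{L^1}\lesssim E(t)\lesssim(1+t)^{-3/2}.\tag{12}$$
In (12) and from now on, constants may depend on $\|U_0\|_{L^1}$.

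### 5.2. One quantity controls all derivatives

Define $X(t)$ and a frequency scale $r(t)$ by
$$X=\|\nabla^{s+1}U^\ell\|+\|\nabla^sU^h\|=r^{\,s+5/2}.$$
Since $X\lesssim\|U\|_{H^s}$, we may assume $r\le1$. If $r=0$, then $U=0$ and the next two bounds are trivial. Otherwise, use $|\hat U|\lesssim1$ on $\{|\xi|\le r\}$ and use $X$ on the complement. For $0\le k\le s$ this gives
$$
\begin{aligned}
\|\nabla^kU\|&\lesssim r^{k+3/2}+r^{k-s-1}X=2r^{k+3/2},\\
a\lesssim\int(1+|\xi|)|\hat U|\,d\xi&\lesssim r^3+r^{1/2-s}X=2r^3 .
\end{aligned}\tag{13}
$$
The second line uses the Cauchy–Schwarz inequality, together with $\int_{|\xi|>r}|\xi|^{-2s-2}d\xi\lesssim r^{1-2s}$ and $\int_{|\xi|\ge1}|\xi|^{2-2s}d\xi<\infty$. The last integral converges because $s\ge3$.

Our goal is $r\lesssim(1+t)^{-1/2}$. Equivalently, we want $X\lesssim(1+t)^{-m}$ with $m=\frac s2+\frac54$. Let
$$\bar r(t)=\sup_{t/2\le t'\le t}r(t').$$

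*High frequencies.* The first integral in $H$ is comparable to $\|\nabla^sU^h\|^2$. By (13), the second integral and the right side of (7) are both $O(r^{2s+6})$. Hence $H'+c_0H\le Cr^{2s+6}$. Gronwall's inequality on $[t/2,t]$ gives
$$\|\nabla^sU^h(t)\|\lesssim e^{-c_0t}+\bar r(t)^{s+3}.\tag{14}$$

*Low frequencies.* By (4) and (13),
$$\|\nabla^{s-2}N\|\lesssim a\|\nabla^{s-1}Y\|\lesssim r^3\,r^{s+1/2}\le r^{s+3}.$$
By (6), $|\xi|^3|e^{-tB(\xi)}|\lesssim(1+t)^{-3/2}$ for $|\xi|<1$, and this bound is integrable in $t$. So Duhamel's formula on $[t/2,t]$ gives
$$\|\nabla^{s+1}U^\ell(t)\|\lesssim\big\||\xi|^{s+1}e^{-c_0|\xi|^2t}\,\hat U(t/2)\big\|_{L^2(|\xi|<1)}+\bar r(t)^{s+3}.\tag{15}$$
The first term on the right is $O((1+t)^{-m})$ by (12).

Adding (14) and (15), we find
$$X(t)\lesssim(1+t)^{-m}+\sup_{t/2\le t'\le t}X(t')^{\lambda},\qquad\lambda=\frac{2s+6}{2s+5}>1.\tag{16}$$
Thus any bound $X\lesssim(1+t)^{-j}$ improves to $X\lesssim(1+t)^{-\min\{m,\lambda j\}}$. By (12) we may start from $j=3/4$, and we reach $j=m$ after finitely many steps. So $r\lesssim(1+t)^{-1/2}$, and (13) gives the first bound in (b) for all $0\le k\le s$.

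### 5.3. The heat flux

For $0\le k\le s$, estimate (13) and the definition of $X$ give
$$\|\nabla^k\psi^h\|+\|\nabla^{k+1}\phi^\ell\|\lesssim r^{k+5/2}\lesssim(1+t)^{-\frac54-\frac k2}.$$
Cattaneo's law integrates to
$$\psi(t)=e^{-t/\tau}\psi_0-b\int_0^te^{-(t-t')/\tau}\nabla\phi(t')\,dt'.\tag{17}$$
Convolution with $e^{-t/\tau}$ preserves polynomial decay rates. So the low-frequency part of (17) gives $\|\nabla^k\psi^\ell\|\lesssim(1+t)^{-\frac54-\frac k2}$ as well. This proves (b). ∎

## 6. Sharpness: proof of (c) and (d)

By time $t$, dissipation has had little effect on the frequencies $|\xi|\le\varepsilon/\sqrt t$. We show that the solution there is close to an explicit solution of the acoustic equations.

### 6.1. Comparison with acoustics

Let $v=(n,w,\phi)$, and introduce the conserved densities
$$W=(W_1,W_2,W_3)=\Big(n,\ (1+n)w,\ (1+n)\big(\phi+\tfrac\beta2|w|^2\big)\Big)=v+O(|U|^2).$$
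The laws of conservation of mass, momentum and energy for (1) read
$$
\begin{aligned}
\partial_tW_1+c\operatorname{div}W_2&=0,\\
\partial_tW_2+\nabla(cW_1+\sigma W_3)&=\operatorname{div}\big(S-c\,W_2\otimes w+\tfrac{\sigma\beta}2(W_2\cdot w)I\big),\\
\partial_tW_3+\sigma\operatorname{div}W_2&=\operatorname{div}\big(-b\psi-cW_3w-\sigma\beta\phi W_2+\beta Sw\big).
\end{aligned}
$$
The Fourier transform of the left side is $\hat W_t+iM(\xi)\hat W$, with $M(\xi)$ real and symmetric. On the right, every flux other than $S$ and $b\psi$ is $O(|Y|^2)$, and so has $L^1$ norm $O(E)$. By (17) and (12),
$$|\hat\psi(t,\xi)|\lesssim e^{-t/\tau}+|\xi|.\tag{18}$$
Using (12) again, we get
$$|\hat W_t+iM\hat W|\lesssim|\xi|^2+|\xi|(1+t)^{-3/2}.$$

Since $W(0)\in L^1$, the function $\hat W(0,\cdot)$ is continuous. Put
$$z=(z_1,z_2,z_3)=\hat W(0,0)\in\mathbb R\times\mathbb R^3\times\mathbb R,\qquad p_0=cz_1+\sigma z_3 .$$
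Then
$$(2\pi)^{3/2}\rho_*\,(z_1,z_2,p_0)=(\mathsf M,\ \mathsf P/c,\ \beta^2\mathsf E/c).$$
The matrix $e^{-itM}$ is unitary, and $|\hat W-\hat v|\lesssim E$. Duhamel's formula therefore gives
$$|\hat v(t,\xi)-e^{-itM(\xi)}z|\lesssim|\xi|^2t+|\xi|+|\hat W(0,\xi)-z|+(1+t)^{-3/2}.\tag{19}$$
On the ball $\Omega_t=\{|\xi|\le\varepsilon/\sqrt t\}$, this error is at most $C\varepsilon^2+o(1)$ as $t\to\infty$, with $C$ independent of $\varepsilon$.

### 6.2. Proof of (c)

Write $e^{-itM}z=(\tilde n,\tilde w,\tilde\phi)$ and $\tilde p=c\tilde n+\sigma\tilde\phi$. These functions solve
$$\tilde n'=-ic\,\xi\cdot\tilde w,\qquad\tilde w'=-i\xi\tilde p,\qquad\tilde\phi'=-i\sigma\,\xi\cdot\tilde w .$$
With $\bar c=\sqrt{c^2+\sigma^2}$, $\omega=\xi/|\xi|$ and $\chi=\bar c|\xi|t$, it follows that
$$\tilde p=p_0\cos\chi-i\bar c\,(\omega\cdot z_2)\sin\chi,\qquad\omega\cdot\tilde w=(\omega\cdot z_2)\cos\chi-i\frac{p_0}{\bar c}\sin\chi,$$
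$$\tilde n=z_1+\frac c{\bar c^2}(\tilde p-p_0),\qquad\tilde\phi=z_3+\frac\sigma{\bar c^2}(\tilde p-p_0).$$

Fix $k\ge0$, and let $\operatorname{Av}$ denote the average over $\Omega_t$ with weight $|\xi|^{2k}$. Substitute $\xi=\varepsilon\zeta/\sqrt t$, so that $|\zeta|\le1$ and $\chi=\bar c\,\varepsilon\sqrt t\,|\zeta|$. By the Riemann–Lebesgue lemma, the radial averages of $e^{i\chi}$ and $e^{2i\chi}$ tend to $0$ as $t\to\infty$. Hence
$$\operatorname{Av}\tilde p\to0,\qquad\operatorname{Av}|\tilde p|^2\to\Pi:=\frac{p_0^2}2+\frac{\bar c^2|z_2|^2}6,\qquad\operatorname{Av}|\omega\cdot\tilde w|^2\to\frac\Pi{\bar c^2},$$
$$\operatorname{Av}|\tilde n|^2\to\Big(z_1-\frac{cp_0}{\bar c^2}\Big)^2+\frac{c^2\Pi}{\bar c^4},\qquad\operatorname{Av}|\tilde\phi|^2\to\Big(z_3-\frac{\sigma p_0}{\bar c^2}\Big)^2+\frac{\sigma^2\Pi}{\bar c^4}.$$
These limits depend on neither $\varepsilon$ nor $k$. There are two cases.

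- If $(\mathsf P,\mathsf E)\ne0$, then $\Pi>0$, and the limits for $\tilde n$, $\omega\cdot\tilde w$ and $\tilde\phi$ are all positive.
- If $(\mathsf P,\mathsf E)=0$ and $\mathsf M\ne0$, then $p_0=0$ and $cz_1=-\sigma z_3\ne0$. The limits for $\tilde n$ and $\tilde\phi$ are still positive.

Fix $\varepsilon$ so small that the error $C\varepsilon^2$ from (19) is less than half the square root of each positive limit. Note that $\int_{\Omega_t}|\xi|^{2k}d\xi$ is a constant multiple of $t^{-k-3/2}$. The triangle inequality then gives, for each $k\ge0$ and all large $t$,
$$\big\||\xi|^k\hat f(t)\big\|_{L^2(\Omega_t)}\gtrsim t^{-\frac34-\frac k2}.\tag{20}$$
This holds for $f=n$ and $f=\phi$, and also for $f=w$ if $(\mathsf P,\mathsf E)\ne0$. It proves the lower bounds for $\rho$, $\theta$ and $u$.

For the heat flux, put $\Gamma=\hat\psi+i\tau b\,\xi\hat\phi$. Cattaneo's law gives
$$\Gamma_t+\Gamma/\tau=i\tau b\,\xi\,\hat\phi_t .$$
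By (2) and (12), $|\hat\phi_t|\lesssim|\xi|+(1+t)^{-3/2}$. Hence $|\Gamma|\lesssim|\xi|^2+(1+t)^{-3/2}$ for $|\xi|\le1$, and so $|\Gamma|\lesssim t^{-1}$ on $\Omega_t$ for large $t$. Applying (20) to $\phi$, with $k+1$ in place of $k$, we obtain
$$\|\nabla^k\psi(t)\|\ge\tau b\,\big\||\xi|^{k+1}\hat\phi(t)\big\|_{L^2(\Omega_t)}-Ct^{-\frac74-\frac k2}\gtrsim t^{-\frac54-\frac k2}$$
for large $t$. ∎

### 6.3. Proof of (d)

This part is not needed for the theorems of [9]. Suppose that $z=0$. For $t\ge T$, Duhamel's formula, (6) and (12) give
$$|\hat U(t,\xi)|\lesssim|\hat U(T,\xi)|+(1+T)^{-1/2}.$$
By (18) and (19), $\limsup_{\xi\to0}|\hat U(T,\xi)|\lesssim(1+T)^{-3/2}$. Since $T$ is arbitrary, $\hat U(t,\xi)\to0$ as $(t,\xi)\to(\infty,0)$.

Substitute $\xi=\zeta/\sqrt t$ in the first term on the right of (15). By dominated convergence, this term is $o(t^{-m})$. The other terms on the right of (14) and (15) are $O(t^{-\lambda m})$. Hence $X=o(t^{-m})$, that is, $r=o(t^{-1/2})$. Now (13) and the argument of §5.3 give (d). ∎
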